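\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[Containment of thick subcategories is undecidable]{Containment of thick subcategories over a commutative local ring is undecidable}
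\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that containment among thick subcategories of the bounded derived category of a commutative noetherian local ring can be algorithmically undecidable. Over one explicit commutative algebra of length nine, no algorithm decides whether a complex generates the bounded derived category, or whether it is proxy small. In characteristic zero, containment is undecidable over the tensor product of any two local algebras that are not complete intersections. Hence such an algebra is a complete intersection if and only if containment is decidable over its tensor square.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative noetherian local ring with residue field $k$, and let $\D^f_b(R)$ be its bounded derived category. For a complex $M$, write $\thick(M)$ for the smallest subcategory containing $M$ that is closed under suspensions, cones and retracts. The subject of this article is the problem of deciding whether a given complex $N$ lies in $\thick(M)$.

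For perfect complexes the answer is read off from supports, by the theorem of Hopkins \cite{H} and Neeman \cite{N}. Over a complete intersection it is read off from support varieties, by work of Stevenson \cite{Stev}, Carlson and Iyengar \cite{CI}, and Liu and Pollitz \cite{JJ}. Thick subcategories containing $R$ have been classified over further classes of rings; see \cite{Tak} and, recently, \cite{Kim}. Over an arbitrary ring there are numerical criteria. Oppermann and \v{S}\v{t}ov\'{i}\v{c}ek \cite{OS} proved that $N$ is in $\thick(M)$ exactly when its coghost index with respect to $M$ is finite. Liu and Pollitz \cite[Theorem 1]{LP} proved that this happens exactly when the ghost index is finite at every prime, and they remark that detecting containment may be intractable in general.

We show that no effective criterion exists. By a \emph{local $k$-algebra} we mean the localization of a finitely generated commutative $k$-algebra at a maximal ideal with residue field $k$. Tensor products of such algebras are localized at the evident maximal ideal. If $k$ is a computable field, such as a finite field or $\mathbb Q$, a bounded complex of finitely generated modules is a finite piece of data. The \emph{containment problem} for $R$ asks, for two such complexes $M$ and $N$ with finite length homology, whether $N$ is in $\thick(M)$.

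\begin{introthm}\label{intro1}
Let $k$ be a computable field and set
\[
R=k[x_1,x_2,y_1,y_2]/\big((x_1,x_2)^2+(y_1,y_2)^2\big).
\]
Each of the following properties of an object $M$ of $\D^f_b(R)$ is undecidable:
\begin{enumerate}
\item $M$ generates $\D^f_b(R)$, that is, $k$ is in $\thick(M)$;
\item the ghost index of $k$ with respect to $M$ is finite;
\item $M$ is proxy small in the sense of \cite{DGI}.
\end{enumerate}
Over $R[t]/(t^2)$ it is undecidable whether a finitely generated module generates the singularity category.
\end{introthm}

The phenomenon is not special to this ring. In fact, it characterizes complete intersections.

\begin{introthm}\label{intro2}
Let $k$ be a computable field, and let $R$ and $S$ be local $k$-algebras, neither of which is a complete intersection. Assume that $k$ has characteristic zero, or that $R$ and $S$ are Golod. Then the containment problem for $R\otimes_kS$ is undecidable.

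In characteristic zero, a local $k$-algebra $R$ is a complete intersection if and only if the containment problem for $R\otimes_kR$ is decidable.
\end{introthm}

Both results come from Theorem \ref{main}, whose hypotheses involve only the homotopy Lie algebra. It reduces the word problem of a finitely presented group to the containment problem. Killing the cone of a matrix over $\Ext_R(k,k)$ makes that matrix invertible. We use such inversions to create two commuting families of idempotents, and then to impose the relations of the group. To prove non-containment we construct homological functors, which in characteristic zero come from modules over Weyl algebras.

The closest earlier results known to us are the following. Anick \cite{An} proved undecidability results for Hilbert series, and Neeman, Ranicki and Schofield \cite{NRS} realized every finitely presented algebra, up to Morita equivalence, as a universal localization of a finite dimensional algebra. In both works the algebra varies with the instance of the problem, and in the second it is noncommutative. Here the ring is fixed, commutative and local. The role of two commuting factors is analogous to that in Mihailova's theorem \cite{Mi} on products of free groups. The encoding of a group by linear forms in Section \ref{s:grids} is Dowling's construction \cite{Dow}, which K\"uhne and Yashfe \cite{KY} used to prove undecidability for subspace arrangements. Idempotents arising from one-sided inverses go back to Jacobson \cite{Jac}.

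\section{Cones of Matrices and the Homotopy Lie Algebra}

This section gives one criterion for containment and one for non-containment, both in terms of modules over the Ext algebra. The second is Proposition \ref{noncontainment}. Throughout, $R$ is a commutative noetherian local ring with residue field $k$. We set $\T=\thick(k)$ and $U=\Ext_R(k,k)$. Gradings are cohomological and modules are left modules.

\begin{chunk}\label{matrices}
An \emph{even matrix} over $U$ is a matrix $\mu=(\mu_{ij})$, not necessarily square, together with even integers $r_i$ and $s_j$ such that $\mu_{ij}\in U^{r_i-s_j}$. It is a morphism $\bigoplus_j\shift^{s_j}k\to\bigoplus_i\shift^{r_i}k$, whose cone we denote by $C(\mu)$. It also acts on columns with entries in a graded $U$-module $N$. We say that $\mu$ is bijective, or surjective, \emph{on $N$} if this action is.

For a homological functor $H$ on $\T$, set $H^*(X)=\bigoplus_iH(\shift^iX)$. Then $H^*(k)$ is a graded $U$-module, and
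\begin{equation}\label{e:cone}
H^*(C(\mu))=0\iff \mu\text{ is bijective on }H^*(k).
\end{equation}
\end{chunk}

\begin{lemma}\label{containment}
Let $\mu$ and $\tau$ be even matrices. If $\tau$ is bijective on every graded $U$-module on which $\mu$ is bijective, then $C(\tau)$ is in $\thick(C(\mu))$.
\end{lemma}
\begin{proof}
Let $\overline\T$ be the Verdier quotient $\T/\thick(C(\mu))$ and let $H=\Hom_{\overline\T}(k,-)$. Two applications of \eqref{e:cone} give $H^*(C(\tau))=0$. Since $k$ generates $\overline\T$, the object $C(\tau)$ is zero there.
\end{proof}

\begin{chunk}\label{linearization}
We recall a standard device from the theory of universal localization \cite{Sch}. Let $\Delta$ be a finite set of homogeneous elements of $U$ of even degree. Let $\mu$ be a matrix whose entries are integer combinations of words of degree zero in even homogeneous elements of $U$ and in symbols $\sigma^{-1}$ with $\sigma\in\Delta$. It acts on every graded module on which the elements of $\Delta$ are bijective.

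If an inverse occurs in $\mu$, write $\mu=\mu_0+p\sigma^{-1}q$, where $p$ is a column and $q$ is a row, each having a single nonzero entry. Replace $\mu$ by
\[
\begin{pmatrix}\mu_0&p\\-q&\sigma\end{pmatrix}.
\]
The new row and column can be given even degrees making this matrix homogeneous, and there is one inverse fewer. By row and column operations, the kernel and cokernel on any module as above are unchanged up to isomorphism. Repeating this yields an even matrix over $U$, which we call the \emph{linearization} of $\mu$.
\end{chunk}

\begin{chunk}\label{homotopy}
The algebra $U$ is the universal enveloping algebra of the homotopy Lie algebra $\pi=\pi^*(R)$. This is a graded Lie algebra over $k$, concentrated in positive degrees and finite dimensional in each degree; see \cite[Section 10]{IFR}. For $2\le n\le\infty$ set $\g_n=\pi/\pi^{>n}$, so that $\g_\infty=\pi$.

Let $Q[X]\to\widehat R$ be a minimal model, and let $A_n=Q[X_{<n}]$ be the DG subalgebra generated by the variables of homological degree less than $n$. Completion followed by restriction of scalars is an exact functor $\T\to\D(A_n)$ taking $k$ to $k$. The induced map $U\to\Ext_{A_n}(k,k)$ is the projection of $U$ onto $U(\g_n)$; see \cite{Av84} and \cite[Sections 7.2 and 10.2]{IFR}.

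Let $\mathcal E$ be the derived endomorphism DG algebra of $k$ over $A_n$, so that $\h(\mathcal E)=U(\g_n)$. Each DG $\mathcal E$-module $L$ defines a homological functor
\[
H(-)=\h^0\big(\RHom_{A_n}(k,-)\otimes^{\mathsf L}_{\mathcal E}L\big)
\]
on $\T$, and $H^*(k)\cong\h(L)$ as graded $U$-modules.
\end{chunk}

\begin{proposition}\label{noncontainment}
Let $\s\subseteq\g_n$ be a graded Lie subalgebra of finite codimension and set $B=U(\s)$. Let $\mu$ and $\tau$ be even matrices over $U$ whose images over $U(\g_n)$ have entries in $B$. Suppose there is a graded $B$-module $N$ of injective dimension at most two on which $\mu$ is bijective and $\tau$ is not surjective. Then $C(\tau)$ is not in $\thick(C(\mu))$.
\end{proposition}
\begin{proof}
Set $W=U(\g_n)$, and choose homogeneous elements of $\g_n$ lifting a basis of $\g_n/\s$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials in these elements form a basis of the left $B$-module $W$. There are finitely many of each length. List them as $v_0=1,v_1,\dots$ by increasing length and, within each length, by decreasing degree.

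Let $y\in\s$ be homogeneous. The graded commutator $[v_i,y]$ is a sum of products of $\ell$ elements of $\g_n$, where $\ell$ is the length of $v_i$. It is therefore a $B$-linear combination of monomials that are shorter than $v_i$, or have the same length and larger degree. Hence $W_i=\sum_{j\le i}Bv_j$ is a $B$-subbimodule of $W$, and the even elements of $B$ commute with $v_i$ modulo $W_{i-1}$.

Consider the coinduced graded $W$-module $N^+=\Hom_B(W,N)$. Coinduction is exact and preserves injectives, so $N^+$ has injective dimension at most two. As a $B$-module, $N^+$ is the inverse limit of the modules $\Hom_B(W_i,N)$. The transition maps are surjective, and the even elements of $B$ act on their kernels as on shifts of $N$. Thus $\mu$ is bijective on $N^+$. Since $N^+$ surjects onto $\Hom_B(W_0,N)=N$, the matrix $\tau$ is not surjective on $N^+$.

By \ref{homotopy} and \eqref{e:cone}, it remains to find a DG $\mathcal E$-module with homology $N^+$. The argument is well known; compare \cite{BKS}. Choose an injective resolution
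\[
0\to N^+\to I^0\to I^1\to I^2\to0.
\]
By Brown representability, the functor of degree zero homomorphisms $\Hom_W(\h(-),I^j)$ on $\D(\mathcal E)$ is represented by an object $T^j$, and $\h(T^j)=I^j$. The resolution yields morphisms $T^0\to T^1\to T^2$ with zero composite. The fiber $F$ of the second has homology $\ker(I^1\to I^2)$. The first lifts to a morphism $T^0\to F$ that is surjective in homology, and the fiber of this lift has homology $N^+$.
\end{proof}

\section{Grids and the Word Problem}\label{s:grids}

In this section the word problem is expressed by requiring certain maps in a commutative diagram to be bijective. We fix a finitely presented group $\Gamma$ with unsolvable word problem; such groups exist by the theorem of Novikov and Boone \cite[Chapter 12]{Rot}. A \emph{word} is a word in the generators of $\Gamma$ and their inverses.

\begin{chunk}\label{grids}
Fix $m\ge1$. A \emph{star} is a family of homomorphisms of abelian groups $\phi_j\colon V_0\to V_j$ for $1\le j\le m$. A \emph{grid} is a star of stars. It consists of groups $V_{ij}$ for $0\le i,j\le m$, and maps $V_{i0}\to V_{ij}$ for $j\ge1$ and $V_{0j}\to V_{ij}$ for $i\ge1$, such that the two composites $V_{00}\to V_{ij}$ agree for $i,j\ge1$. We call $i$ the row and $j$ the column.

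A \emph{condition} on a grid is a statement of one of the following forms, where $J\subseteq\{1,\dots,m\}$:
\begin{enumerate}[\quad(i)]
\item $V_{0j}\to\bigoplus_{i\in J}V_{ij}$ is bijective, for a given $j\ge0$;
\item $V_{i0}\to\bigoplus_{j\in J}V_{ij}$ is bijective, for a given $i\ge0$;
\item $V_{ij}=0$, for given $i,j\ge0$.
\end{enumerate}
\end{chunk}

\begin{proposition}\label{encoding}
There is an algorithm that, given a word $w$, returns an integer $m$ and a finite list $\mathcal L_w$ of conditions with the following properties.
\begin{enumerate}
\item If $w=1$ in $\Gamma$, then only the zero grid satisfies $\mathcal L_w$.
\item If $w\ne1$ in $\Gamma$, then for every field $K$ some grid of $K$-vector spaces with $V_{00}\ne0$ satisfies $\mathcal L_w$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $G$ be the free product of $\Gamma$ and an infinite cyclic group with generator $s$. By introducing generators for subwords, we compute a finite monoid presentation of $G$ of the following shape. The generating set $Y$ contains distinct symbols $\mathbf 1,x,y$ representing $1,sw,ws$. The relations are $\mathbf 1=1$, and $hg=l$ for the triples $(g,h,l)$ in a finite set $\mathcal R\subseteq Y^3$. We may assume that $\mathcal R$ contains $(g,\mathbf 1,g)$ and $(\mathbf 1,g,g)$ for all $g\in Y$.

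Label the columns other than column $0$ by $1,2,3$ and by symbols $g_{12},g_{23},g_{13}$ for $g\in Y$. Write $q_j$ for the map $V_{00}\to V_{0j}$. Call a set $J$ of columns a \emph{basis} if $(q_j)_{j\in J}$ is bijective; this is a condition of type (ii). We require the following sets to be bases:
\begin{gather*}
\{1,2,3\},\qquad \{\mathbf 1_{12},2,3\},\qquad\{1,\mathbf 1_{23},3\},\qquad\{x_{12},y_{12},3\},\\
\{g_{ab},a,c\}\quad\text{for }g\in Y,\ a<b\text{ and }\{a,b,c\}=\{1,2,3\}.
\end{gather*}
Label the rows other than row $0$ by the following triples of columns:
\[
(a,b;g_{ab})\quad\text{for }g\in Y\text{ and }a<b,\qquad\quad (g_{12},h_{23};l_{13})\quad\text{for }(g,h,l)\in\mathcal R.
\]
For the row $i=(j_1,j_2;j_3)$ we require that
\begin{itemize}
\item $V_{i0}\to V_{ij_1}\oplus V_{ij_2}$ is bijective;
\item $V_{0j}\to V_{ij}$ is bijective for $j\in\{j_1,j_2,j_3\}$;
\item $V_{ij}=0$ for all other $j\ne0$.
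\end{itemize}
By commutativity of the grid, these conditions force $q_{j_3}$ to factor through $(q_{j_1},q_{j_2})$. Conversely, such a factorization defines a row satisfying them, with $V_{i0}=V_{0j_1}\oplus V_{0j_2}$. Finally, add rows or columns, required to be zero, so that there are equally many of each. This is the list $\mathcal L_w$.

(1) Suppose a grid satisfies $\mathcal L_w$. Identify $V_{00}$ with $E_1\oplus E_2\oplus E_3$ by means of $(q_1,q_2,q_3)$. The map $q_{g_{ab}}$ factors through $(q_a,q_b)$, and its component on $E_b$ is bijective because $\{g_{ab},a,c\}$ is a basis. So, up to an isomorphism of its target,
\[
q_{g_{ab}}=q_b-\rho_{ab}(g)q_a\qquad\text{for some }\rho_{ab}(g)\colon E_a\to E_b.
\]
The remaining bases say that $\rho_{12}(\mathbf 1)$, $\rho_{23}(\mathbf 1)$ and $\rho_{12}(x)-\rho_{12}(y)$ are bijective. For $(g,h,l)\in\mathcal R$, the map $q_{l_{13}}$ vanishes on the common kernel of $q_{g_{12}}$ and $q_{h_{23}}$. Therefore
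\[
\rho_{13}(l)=\rho_{23}(h)\rho_{12}(g).
\]
Identify $E_1$, $E_2$ and $E_3$ by means of $\rho_{12}(\mathbf 1)$ and $\rho_{23}(\mathbf 1)$. The triples $(g,\mathbf 1,g)$ and $(\mathbf 1,g,g)$ show that $\rho_{12}=\rho_{13}=\rho_{23}$. Thus $E_1$ is a $G$-module on which $sw-ws$ is bijective. If $w=1$, this forces $V_{00}=0$. Every column not required to be zero belongs to a basis, so all $V_{0j}$ vanish. The conditions on the rows then show that the whole grid is zero.

(2) Let $K'$ be the field of rational functions over $K$ in variables $t_g$ for $g\in\Gamma$. Let $E=K'[\Gamma]$ be the regular representation, and let $s$ act $K'$-linearly by $g\mapsto t_gg$. Then $E$ is a $G$-module. The operator $sw-ws$ sends $g$ to $(t_{wg}-t_g)wg$, so it is bijective when $w\ne1$. Take $V_{00}=E^3$, let $q_1,q_2,q_3$ be the projections onto $E$, and put $q_{g_{ab}}=q_b-gq_a$. The required sets are bases. The required factorizations exist because $q_{l_{13}}=q_{h_{23}}+hq_{g_{12}}$ whenever $hg=l$.
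\end{proof}

\section{Grids from Commuting Operators}

We now explain how two commuting families of operators determine a grid, and how to realize any given grid in this way. The main point is Lemma \ref{weyl}, which does this with elements of the Weyl algebra.

\begin{chunk}\label{systems}
A \emph{system} on an abelian group $N$ is a family of endomorphisms $a_0,\dots,a_m$ and $f_0,\dots,f_m$ such that each $a_if_i$ is bijective. In this case
\[
e_i=1-f_i(a_if_i)^{-1}a_i
\]
is an idempotent with image $\ker a_i$ and kernel $f_iN$. The \emph{star of $N$} consists of the maps $e_j\colon e_0N\to e_jN$. It is isomorphic to the star of natural maps $\ker a_0\to\coker f_j$.

Suppose $N$ carries a second system $a_i',f_i'$, all of whose operators commute with those of the first. Then the groups $N_{ij}=e_ie_j'N$ form a grid, which we call the \emph{grid of $N$}.
\end{chunk}

\begin{lemma}\label{conditions}
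To each condition one can attach an explicit square matrix, whose entries are integer polynomials in the $a_i,f_i,e_i,a_i',f_i',e_i'$, that is bijective on $N$ if and only if the grid of $N$ satisfies the condition.
\end{lemma}
\begin{proof}
For type (iii) take $1-e_ie_j'$. For type (i), let $\lambda_J$ be the matrix of the endomorphism
\[
\big(v,(v_i)_{i\in J}\big)\mapsto\big(a_0v,(v+f_iv_i)_{i\in J}\big)
\]
of $N\oplus N^J$. As $a_0$ is surjective and each $f_i$ is injective, $\lambda_J$ is bijective exactly when $\ker a_0\to\bigoplus_{i\in J}\coker f_i$ is. Apply this to the direct summand $e_j'N$, which is stable under the first system. It shows that $e_j'\lambda_J+(1-e_j')$ is the desired matrix. Type (ii) is symmetric.
\end{proof}

\begin{chunk}\label{models}
A \emph{model} over a field $K$ is a $K$-linear functor $\n$ from stars of $K$-vector spaces to $K$-vector spaces with a system, such that the star of $\n(V)$ is naturally isomorphic to $V\otimes_KC$ for a fixed nonzero vector space $C$.

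Let $\n$ and $\n'$ be models, and let $V$ be a grid of $K$-vector spaces. Applying $\n'$ to each row gives a star, on which the operators of $\n'$ act as endomorphisms. Applying $\n$ to this star gives a vector space $N(V)$. By functoriality, natural operators on $\n$ and natural operators on $\n'$ act on $N(V)$, and the former commute with the latter. In particular $N(V)$ carries two commuting systems. By naturality its grid is $V\otimes_KC\otimes_KC'$, which satisfies the same conditions as $V$.
\end{chunk}

\begin{lemma}\label{free}
Over any field there is a model $\n$ with natural endomorphisms $b_0,\dots,b_m$ such that the following map is bijective for every star $V$:
\[
\bigoplus_{i=0}^me_i\n(V)\to\n(V),\qquad (v_i)\mapsto\sum_i b_iv_i.
\]
\end{lemma}
\begin{proof}
Let $C$ have countably infinite dimension. Set $W_i=V_i\otimes C$ and $\n(V)=\bigoplus_iW_i[t]$. On $W_i[t]$ let $a_i$ act by $p\mapsto(p-p(0))/t$, and let $t_i$ act by multiplication by $t$. Let both act as the identity on the other summands. For $j\ge1$, let $\psi_j$ send $p\in W_0[t]$ to $(\phi_j\otimes1)(p(0))\in W_j$ and kill the other summands. Set $\psi_0=0$ and $f_j=t_j-\psi_j$.

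Then $a_jf_j=1$ and $\ker a_j=W_j$. For $v\in W_0$ and $j\ge1$ one has $e_jv=v-f_jv=(\phi_j\otimes1)(v)$. Hence $\n$ is a model. A fixed isomorphism $C\cong C[t]$ induces natural isomorphisms $\iota_i\colon W_i\to W_i[t]$. Let $b_i$ send $p\in W_i[t]$ to $\iota_i(p(0))$ and kill the other summands.
\end{proof}

\begin{lemma}\label{weyl}
Let $K$ have characteristic zero, let $r\ge1$, and let $\mathcal W=K\langle x,\del\rangle/(\del x-x\del-1)$. There is a model over $K$ with values in $\mathcal W$-modules whose system is given by
\[
a_i=\del^r-(i+1)^r\qquad\text{and}\qquad f_i=x^r-(i+1)^r.
\]
\end{lemma}
\begin{proof}
Set $c_i=i+1$. Let $I_i$ and $J_i$ be the injective hulls of the simple modules
\[
\mathcal W/\mathcal W(\del-c_i)=K[x]v_i\qquad\text{and}\qquad\mathcal W/\mathcal W(x-c_i)=K[\del]\delta_i,
\]
where $v_i$ and $\delta_i$ are the classes of $1$.

Let $g$ be a nonzero polynomial in $x$ or in $\del$. It is surjective on injective modules, since $\mathcal W$ is a domain. As $\ad g$ is locally nilpotent on $\mathcal W$, the elements of a module killed by a power of $g$ form a submodule. So if $g$ is injective on a simple module, it is bijective on the injective hull. Also, the kernel of $\del-c_i$ on $I_i$ is $\Hom_{\mathcal W}(K[x]v_i,I_i)=Kv_i$, and likewise the kernel of $x-c_i$ on $J_i$ is $K\delta_i$. Now $c_i$ is a simple root of $a_i$ and of $f_i$, and it is not a root of $a_l$ or $f_l$ for $l\ne i$. It follows that:
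\begin{itemize}
\item on $I_i$ all $a_l$ and $f_l$ are bijective, except for $a_i$, which is surjective with kernel $Kv_i$;
\item on $J_i$ all $a_l$ and $f_l$ are bijective, except for $f_i$, which is surjective with kernel $K\delta_i$.
\end{itemize}

The $\mathcal W$-module $K(x)v_i$ is an essential extension of $K[x]v_i$, so it embeds in $I_i$. In its quotient by the submodule $K[x]_{(x-c_j)}v_i$, the class of $f_j^{-1}v_i$ is nonzero and killed by $x-c_j$. This class therefore generates a copy of $K[\del]\delta_j$. Since $J_j$ is injective, we obtain homomorphisms
\[
\rho_{ji}\colon I_i\to J_j\qquad\text{with}\qquad\rho_{ji}(v_i)=0\quad\text{and}\quad\rho_{ji}(f_j^{-1}v_i)=\delta_j.
\]
Every homomorphism $\mathcal W\to J_j$ extends to the skew field of fractions of $\mathcal W$. Hence there is a surjection $\varpi_j\colon F_j\to J_j$, where $F_j$ is a direct sum of copies of this skew field. All $a_l$ and $f_l$ are bijective on $F_j$.

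For a star $V$, define $\n(V)$ by the exact sequence
\[
0\to\n(V)\to\bigoplus_{i=0}^mV_i\otimes(I_i\oplus F_i)\xrightarrow{\ \Phi\ }\bigoplus_{j=0}^mV_j\otimes J_j\to0.
\]
Here the nonzero components of $\Phi$ are $1\otimes\rho_{ii}$ and $1\otimes\varpi_i$ for all $i$, and $\phi_j\otimes\rho_{j0}$ for $j\ge1$. By the snake lemma, $a_i$ is surjective on $\n(V)$ with kernel $V_i\otimes v_i$. Likewise $f_j$ is injective on $\n(V)$, and $v\mapsto\Phi(f_j^{-1}v)$ identifies its cokernel with $V_j\otimes\delta_j$. Under these identifications, $\ker a_i\to\coker f_i$ is the identity of $V_i$, so $a_if_i$ is bijective. For $j\ge1$, the map $\ker a_0\to\coker f_j$ is $\phi_j$. Thus $\n$ is a model with $C=K$.
\end{proof}

\section{Undecidability of Containment}

We can now state the main result. It requires no computability assumption on the ring.

\begin{theorem}\label{main}
Let $R$ be a commutative noetherian local ring with residue field $k$ and homotopy Lie algebra $\pi$. Assume one of the following.
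\begin{enumerate}[\quad\rm(a)]
\item The field $k$ has characteristic zero, and $\pi^{\mathrm{even}}$ contains two nonabelian graded subalgebras that commute with each other.
\item There is a decomposition $\pi=\pi_1\times\pi_2$ such that, for $i=1,2$, the algebra $U(\pi_i^{\ge2})$ is a tensor algebra and $\dim_k\pi_i^2\ge2$.
\end{enumerate}
Then there are even elements $\alpha,\beta,\alpha',\beta'$ of $\pi$, an object $Y$ of $\T$, and an algorithm with the following property. Given a word $w$, the algorithm returns an even matrix $\mu_w$ whose entries are noncommutative integer polynomials in $\alpha,\beta,\alpha',\beta'$, and
\[
Y\in\thick(C(\mu_w))\iff w=1\text{ in }\Gamma.
\]
In case {\rm(b)} one can take $Y=k$.
\end{theorem}

We prove this first. We then check its hypotheses for tensor products and deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
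Let $m$ and $\mathcal L_w$ be as in Proposition \ref{encoding}.

\emph{Step 1: the operators in case {\rm(a)}.} Choose $n<\infty$ such that the images of both subalgebras in $\g_n$ are nonabelian. In the first subalgebra choose homogeneous $\alpha,\beta$ such that $\gamma=[\alpha,\beta]$ is nonzero in $\g_n$ and has the largest possible degree. Then $\gamma$ commutes with $\alpha$ and $\beta$ in $\g_n$. Choose $\alpha',\beta',\gamma'$ in the second subalgebra in the same way. After rescaling $\alpha'$, the images of $\gamma$ and $\gamma'$ in $\g_n$ are linearly independent or equal. With $r=|\gamma|$, define elements of $U$ by
\[
\tilde a_i=\alpha^r-(i+1)^r\gamma^{|\alpha|}\qquad\text{and}\qquad\tilde f_i=\beta^r-(i+1)^r\gamma^{|\beta|}\qquad(0\le i\le m).
\]
Define $\tilde a_i'$ and $\tilde f_i'$ in the same way, using $r'=|\gamma'|$.

\emph{Step 2: the operators in case {\rm(b)}.} Choose linearly independent elements $\alpha,\beta\in\pi_1^2$, and likewise $\alpha',\beta'\in\pi_2^2$. Each pair generates a free associative algebra. For $j$ large enough, the Lyndon basis of the free Lie ring therefore provides $3m+4$ Lie monomials of length $j$ in $\alpha,\beta$ that are linearly independent in $\pi_1^d$, where $d=2j$. Name them $\gamma$ and $\tilde a_i,\tilde f_i,\tilde b_i$ for $0\le i\le m$. The same monomials in $\alpha',\beta'$ are the primed elements.

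\emph{Step 3: the matrices.} In both cases the unprimed elements commute with the primed ones in $U$. Set
\[
\Delta=\{\gamma,\gamma'\}\cup\{\tilde a_i\tilde f_i,\ \tilde a_i'\tilde f_i'\mid0\le i\le m\}.
\]
On a graded module $N$ on which the elements of $\Delta$ are bijective, put
\[
a_i=\gamma^{-p}\tilde a_i,\qquad f_i=\tilde f_i\gamma^{-q},\qquad\text{and, in case (b),}\qquad b_i=\gamma^{-1}\tilde b_i.
\]
Here $p$ and $q$ are chosen so that $a_i$ and $f_i$ have degree zero. Define the primed operators similarly. This gives two commuting systems on $N$, with $e_i=1-\tilde f_i(\tilde a_i\tilde f_i)^{-1}\tilde a_i$. So the matrices of Lemma \ref{conditions} can be linearized as in \ref{linearization}.

Let $\mu_w$ be the block diagonal sum of the elements of $\Delta$ and the linearized matrices of the conditions in $\mathcal L_w$. In case (b), add also the linearizations of the matrix
\[
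\nu\colon(v_0,\dots,v_m)\mapsto\Big(a_0v_0,\dots,a_mv_m,\sum_ib_iv_i\Big)
\]
and of its primed version $\nu'$. Since the $a_i$ are surjective, $\nu$ is bijective on $N$ exactly when the $b_i$ induce a bijection $\bigoplus_ie_iN\to N$.

In case (a), let $\tau$ be the linearization of $1-e_0e_0'$, and set $Y=C(\tau)$. This does not depend on $w$. In case (b), let $\tau$ be the $1\times1$ zero matrix and set $Y=k$. Then $C(\tau)=k\oplus\shift k$ generates the same thick subcategory as $Y$.

\emph{Step 4: suppose $w=1$.} Let $\mu_w$ be bijective on a graded $U$-module $N$. The grid of $N$ satisfies $\mathcal L_w$, so $e_ie_j'N=0$ for all $i,j$ by Proposition \ref{encoding}. In case (a) this says that $\tau$ is bijective on $N$. In case (b), bijectivity of $\nu$ and $\nu'$ gives
\[
N=\sum_{i,j}b_ib_j'e_ie_j'N=0,
\]
so again $\tau$ is bijective on $N$. By Lemma \ref{containment}, $Y$ is in $\thick(C(\mu_w))$.

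\emph{Step 5: suppose $w\ne1$, in case {\rm(a)}.} The images of $\alpha,\beta,\gamma,\alpha',\beta',\gamma'$ span a subalgebra $\s$ of the finite dimensional Lie algebra $\g_n$. Taking brackets shows that $\alpha,\beta,\alpha',\beta'$ are linearly independent modulo $\gamma$ and $\gamma'$. Let $B=U(\s)$, and let $Z$ be its central polynomial subalgebra generated by $\gamma$ and $\gamma'$.

Let $u$ be a central variable of degree one. If $\gamma=\gamma'$ in $\g_n$, set $K=k$ and $u'=u$. Otherwise set $K=k(t)$ and $u'=tu$. Sending $\gamma\mapsto u^r$ and $\gamma'\mapsto(u')^{r'}$ embeds $Z$ in $K[u^{\pm1}]$. This extension is flat, because nonzero homogeneous elements become units. There is an isomorphism
\[
B\otimes_ZK[u^{\pm1}]\cong(\mathcal W\otimes_K\mathcal W)[u^{\pm1}]
\]
taking $\alpha$ to $\del u^{|\alpha|}$ and $\beta$ to $xu^{|\beta|}$ in the first factor. It treats $\alpha'$ and $\beta'$ in the same way, using the second factor and $u'$.

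The second Weyl algebra $\mathcal W\otimes_K\mathcal W$ has global dimension two \cite{Roos}, and restriction along a flat map preserves injectives. Hence every graded module over the displayed ring has injective dimension at most two over $B$.

Let $V$ be the grid over $K$ from Proposition \ref{encoding}(2). Form $N(V)$ as in \ref{models}, using the models of Lemma \ref{weyl} for $r$ and $r'$. It is a module over $\mathcal W\otimes_K\mathcal W$. On $N=N(V)[u^{\pm1}]$ the elements $\gamma$ and $\gamma'$ are bijective, and the operators of Step 3 are those of the models. So $\mu_w$ is bijective on $N$. Since $V_{00}\ne0$, the idempotent $e_0e_0'$ is nonzero on $N$, and so $\tau$ is not surjective. By Proposition \ref{noncontainment}, $Y$ is not in $\thick(C(\mu_w))$.

\emph{Step 6: suppose $w\ne1$, in case {\rm(b)}.} Take $n=\infty$ and $\s=\pi^{\ge d}$. Then $B=U(\s)=T_1\otimes_kT_2$, where $T_i=U(\pi_i^{\ge d})$. The tensor algebra $U(\pi_i^{\ge2})$ is free as a $T_i$-module, so $k$ has projective dimension one over $T_i$. Therefore $T_i$ is itself a tensor algebra. It follows that $B$ has a free bimodule resolution of length two, and so has global dimension at most two.

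The elements chosen in Step 2 are linearly independent and lie in the lowest positive degree of $T_1$ or $T_2$. They are thus part of a set of free generators. Let $V$ be the grid over $k$ from Proposition \ref{encoding}(2), and form $N(V)$ using the model of Lemma \ref{free} twice. Set $N=N(V)[u^{\pm1}]$, with $u$ of degree one. Let $\gamma,\tilde a_i,\tilde f_i,\tilde b_i$ act as $u^d,a_iu^d,f_iu^d,b_iu^d$, and let the primed elements act similarly. Let all other free generators act as zero. This makes $N$ a nonzero graded $B$-module.

The grid of $N$ satisfies $\mathcal L_w$. The matrices $\nu$ and $\nu'$ are bijective on $N$, by Lemma \ref{free} and the additivity of $\n$. Hence $\mu_w$ is bijective on $N$, and Proposition \ref{noncontainment} shows that $k$ is not in $\thick(C(\mu_w))$.
\end{proof}

\begin{chunk}\label{depth}
Suppose $k$ has characteristic zero. The Lie algebra $\pi$ has finite depth \cite{FHJLT}. Consequently, its solvable graded ideals are finite dimensional, and the homogeneous even elements $c$ with $\ad c$ nilpotent span a finite dimensional space; see \cite{FHJLT} and \cite[Section 36]{FHT}. If $\pi$ is finite dimensional, then $R$ is a complete intersection by a theorem of Gulliksen; see \cite[Section 7.3]{IFR}.
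\end{chunk}

\begin{lemma}\label{nonabelian}
If $k$ has characteristic zero and $R$ is not a complete intersection, then $\pi^{\mathrm{even}}$ is not abelian.
\end{lemma}
\begin{proof}
Suppose it is abelian, and let $\theta\in\pi^{\mathrm{odd}}$, not necessarily homogeneous. Then $2(\ad\theta)^2=\ad[\theta,\theta]$ kills $\pi^{\mathrm{even}}$, so $(\ad\theta)^3=0$ on $\pi$. Hence $\ad[\theta,\theta]$ is nilpotent. The elements $[\theta,\theta]$ commute with each other and span $[\pi^{\mathrm{odd}},\pi^{\mathrm{odd}}]$. So every element of this space acts nilpotently, and the space is finite dimensional by \ref{depth}.

For large $d$, both the even part and the odd part of the ideal $\pi^{\ge d}$ are therefore abelian. This ideal is then solvable. By \ref{depth}, $\pi$ is finite dimensional and $R$ is a complete intersection, which is a contradiction.
\end{proof}

\begin{chunk}\label{effective}
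Let $R$ be a local algebra over a computable field. Finite parts of a free resolution of $k$ can be computed, and so can Yoneda products, by lifting chain maps. An even matrix over $U$ is represented by a chain map whose source is a sum of suspensions of a soft truncation of this resolution. Hence a bounded complex of finitely generated modules representing $C(\mu_w)$ can be computed from $w$. Under either hypothesis of Theorem \ref{main}, the containment problem for $R$ is therefore undecidable.
\end{chunk}

\begin{proof}[Proof of Theorem \ref{intro2}]
The K\"unneth formula gives $\pi^*(R\otimes_kS)=\pi^*(R)\times\pi^*(S)$. In characteristic zero, hypothesis (a) of Theorem \ref{main} holds by Lemma \ref{nonabelian}. For a Golod ring, $U(\pi^{\ge2})$ is a tensor algebra \cite{Av86}. Also $\dim_k\pi^2\ge2$ for every ring that is not a complete intersection, so hypothesis (b) holds when $R$ and $S$ are Golod. Now apply \ref{effective}.

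If $R$ is a complete intersection, then so is $R\otimes_kR$. Over a local complete intersection, containment for complexes with finite length homology is equivalent to containment of their support varieties \cite[Theorem 3.1]{JJ}. Equations for these varieties can be computed from a finite resolution over the ambient regular ring and a system of higher homotopies \cite{AG}. Containment of varieties is decidable by Gr\"obner bases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
Write $R=S\otimes_kS$, where $S=k[x_1,x_2]/(x_1,x_2)^2$. The ring $S$ is Golod and not a complete intersection, so hypothesis (b) of Theorem \ref{main} holds. With \ref{effective} this proves (1). Since $R$ is artinian and local, (2) follows by \cite[Theorem 1]{LP}.

A nonzero complex $M$ over an artinian local ring $R$ is proxy small exactly when $R$ is in $\thick(M)$. For (3), it thus suffices to show that if $M=C(\mu_w)$ builds $R$, then it builds $k$. The complexes $C(\gamma)$ and $C(\gamma')$ are summands of $M$. They have the form $L\otimes_kk$ and $k\otimes_kL$, where $L$ is the cone of $\gamma$ over $S$.

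The algebra $\Ext_S(k,k)$ is free on two generators of degree one, so multiplication by $\gamma$ on it has infinite dimensional cokernel. Hence $L$ is not perfect. Its high syzygies are nonzero $k$-vector spaces, and so $L\oplus S$ builds $k$ over $S$. Now $L\otimes_kk$ builds $L\otimes_kS$. Together with $R=S\otimes_kS$, this builds $k\otimes_kS$. Together with $k\otimes_kL$, that builds $k$.

Finally, let $R'=R[t]/(t^2)$. Then $\pi^*(R')=\pi^*(R)\times\pi^*(k[t]/(t^2))$. Let $\chi$ be a nonzero element of degree two in the last factor, and let $M'$ be the cone over $R'$ of the block sum of $\mu_w$ and $\chi$. The cone of $\chi$ over $k[t]/(t^2)$ is nonzero and perfect, so it builds $k[t]/(t^2)$. Hence $M'$ builds $k\otimes_kk[t]/(t^2)$, and so it builds $R'$. Thus $M'$ generates the singularity category exactly when it builds $k$.

If $w=1$, then $M'$ builds $k$ by the argument of Step 4 in the proof of Theorem \ref{main}. If $w\ne1$, let $\chi$ act as $u^2$ on the module $N$ of Step 6. This makes $N$ a graded module over $B[\chi^{\pm1}]$. That ring is flat over $B[\chi]=U(\s\times k\chi)$, and it has graded global dimension at most two because $k[\chi^{\pm1}]$ is a graded field. By Proposition \ref{noncontainment}, $M'$ does not build $k$. A high syzygy module of $M'$ can be computed, and it generates the same thick subcategory of the singularity category as $M'$. This proves the last assertion.
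\end{proof}

\begin{remark}
If a local ring $S$ is an algebra retract of $R$, then $\pi^*(S)$ embeds in $\pi^*(R)$, so hypothesis (a) passes from $S$ to $R$. For example, in characteristic zero the containment problem is undecidable for the localized Stanley--Reisner ring of any simplicial complex with an induced subcomplex that is a join of two complexes whose rings are not complete intersections.

Theorem \ref{main} does not cover every ring that fails to be a complete intersection. In particular, it says nothing about a single Golod ring. We also do not know whether the Golod hypothesis in Theorem \ref{intro2} can be removed in positive characteristic.
\end{remark}

\end{document}
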